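\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\an{\mathrm{an}}
\def\alg{\mathrm{alg}}
\def\reg{\mathrm{reg}}
\def\DR{\mathrm{dR}}
\def\SL{\mathrm{SL}}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\K{\mathbb K}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\h{\mathfrak h}
\def\p{\mathfrak p}
\def\E{\mathcal E}
\def\Ebar{\overline{\mathcal E}}
\def\M{\mathcal M}
\def\Mbar{\overline{\mathcal M}}
\def\cP{\mathcal P}
\def\Pbar{\overline{\mathcal P}}
\def\T{\mathsf T}
\def\Ss{\mathsf S}
\newcommand\ad{\operatorname{ad}}
\newcommand\Aut{\operatorname{Aut}}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Algebraic Elliptic KZB Connection by Substitution}
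\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

Remove the identity from an elliptic curve and choose a base point on what is left. As the curve and the point vary, the Lie algebras of the unipotent fundamental groups form a flat pro-vector bundle $\cP$ over $\M_{1,2}$. Its connection, the universal elliptic KZB connection, was expressed in theta functions by Calaque, Enriquez and Etingof \cite{cee} and by Levin and Racinet \cite{lr}. Let $\Pbar$ be the canonical extension of $\cP$ to $\Mbar_{1,2}$. This paper gives a short proof of the following results of Luo \cite{luo}.

\begin{theorem*}
The bundle $\Pbar$ and its connection have a model $(\Pbar_\DR,\nabla)$ over $\Mbar_{1,2/\Q}$, given by explicit formulas on two Zariski open sets. Along the identity section and the nodal cubic, $\nabla$ has logarithmic poles and pronilpotent residues.
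\end{theorem*}

\begin{corollary*}
On an elliptic curve over a field $\K$ of characteristic zero, these formulas give a model over $\K$ of the elliptic KZB connection, with a logarithmic pole at the identity.
\end{corollary*}

In genus zero no such theorem is needed, since the KZ connection is written in rational forms from the start. The elliptic formula involves two functions that are not algebraic: the logarithmic derivative $Z$ of the theta function, and the Eisenstein series $G$ of weight two. Levin and Racinet \cite[\S5]{lr} remove them by a change of gauge, and Hain \cite[Part 4]{hain} works this out over the moduli space of elliptic curves with a tangent vector.

Luo expands the transformed connection term by term. This takes an identity for conjugating a derivation by an exponential, Weil's relations among Eisenstein functions, the algebraic Gauss--Manin connection from \cite{hain}, and identities between $1$-forms from \cite{lr}. A second gauge calculation then removes the higher order poles at the identity. Their cancellation is checked on a single curve (see also \cite[\S3]{moore}), and is stated without details for the universal one.

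\bigskip

We keep Luo's two trivializations, and so obtain the same $\Q$-structure. The gauge calculations and the cancellation of poles are replaced by two observations.

\begin{enumerate}
\item \emph{The conjugation need not be computed.} The transformed connection form is a polynomial in $Z$ and $G$. It is also invariant under $\SL_2(\Z)\ltimes\Z^2$, which forces the polynomial to be constant. We may therefore give $Z$ and $G$ any values we like, and we choose those for which the unipotent part of the gauge transformation is the identity. The algebraic formula is then read off from the analytic one, on both open sets at once.
\item \emph{The boundary need only be examined at one point.} The two boundary divisors are irreducible, and they meet. Near their intersection the analytic formula is visibly logarithmic, and the gauge transformation to the second trivialization is holomorphic.
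\end{enumerate}

Besides the analytic definition of the connection and the definition of the canonical extension, the proof uses only classical facts about the Weierstrass family, the theta function and Eisenstein series. They are stated in Part 1.

The first observation rests on the standard argument for the algebraic independence of quasimodular and quasi-Jacobi forms \cite{kz}, \cite[Lemma 21]{dmr}; what we add is its use in place of the gauge calculation. Treating $Z$ as a free variable is close in spirit to working on the universal vector extension, as proposed by Deligne and done by Enriquez and Etingof \cite{ee} and by Fonseca and Matthes \cite{fm}. The latter construct the connection algebraically, in any level, for families of smooth elliptic curves. They use bar complexes and canonical lifts of logarithmic forms, and then compare the result with the analytic formula. None of this machinery is needed here.

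\part{Background}

\section{The Universal Elliptic Curve}

\subsection{Algebraic description}
Let $X\subset\mathbb P^2\times(\mathbb A^2-\{0\})$ be the family over $\Q$ of projective cubics
$$y^2=4x^3-ux-v,\qquad (u,v)\neq(0,0).$$
It is a smooth threefold. The group $\G_m$ acts on $x,y,u,v$ with weights $2,3,4,6$, and the quotient stack is $\Ebar=\Mbar_{1,2}$. A bundle with connection on $\Ebar$ is a $\G_m$-equivariant bundle on $X$ with an invariant connection whose parallel transport along the orbits is given by the action.

Put $\Delta=u^3-27v^2$. The boundary is the normal crossing divisor $O\cup C$, where $O$ is the identity section and $C=\{\Delta=0\}$. Both are irreducible over $\C$, because $O\cong\mathbb A^2-\{0\}$ and $C$ is swept out by $\G_m$ from one nodal cubic. We cover $X$ by
$$X'=X-O\qquad\text{and}\qquad X''=X-\{y=0\}\supset O.$$

\subsection{Analytic description}
Let $W=\C\times\h\times\C^*$, with coordinates $(z,\tau,\lambda)$, and put $q=e^{2\pi i\tau}$. Let $\wp(z)$ be the Weierstrass function of the lattice $2\pi i(\Z\tau+\Z)$. Set $G_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n$ for even $k\geq 2$, and $G_k=0$ for odd $k$. The group $\Gamma=\SL_2(\Z)\ltimes\Z^2$ acts freely on $W$ by
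$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}(z,\tau,\lambda)=\Big(\frac zj,\frac{a\tau+b}{j},\frac\lambda j\Big),\qquad
(m,n)(z,\tau,\lambda)=\big(z+2\pi i(m\tau+n),\tau,\lambda\big),
$$
where $j=c\tau+d$. By Weierstrass uniformization, the functions
\begin{equation}\label{unif}
x=\lambda^2\wp(z),\qquad y=\lambda^3\wp'(z),\qquad u=20\lambda^4G_4,\qquad v=\tfrac73\lambda^6G_6
\end{equation}
identify $\Gamma\backslash W$ with $(X-C)^\an$. The group $\G_m$ acts by scaling $\lambda$. We regard rational functions and forms on $X$ as $\Gamma$-invariant meromorphic ones on $W$.

\section{Eisenstein Functions and the Jacobi Form}

\subsection{Classical facts}
Define
$$
\vartheta(z)=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}e^{(n+1/2)z},\qquad Z=\lambda\frac{\vartheta'(z)}{\vartheta(z)},\qquad G=2\lambda^2G_2,
$$
and the commuting operators $D_1=\lambda\,\partial/\partial z$ and $D_2=\lambda^2q\,\partial/\partial q$. We use the following facts (see \cite{weil}, \cite[\S3]{zagier} and \cite{ram}).

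The heat equation $D_2\vartheta=\frac12D_1^2\vartheta$ holds term by term, and
\begin{gather}
\vartheta(z)=z\,\vartheta'(0)\exp\Big(-\sum_{k\ge2}2G_k\frac{z^k}{k!}\Big),\label{sigma}\\
D_1Z=-x-G,\qquad D_1x=y,\qquad D_1y=6x^2-\tfrac12u.\label{weier}
\end{gather}
Ramanujan's equations read
\begin{equation}\label{ram}
D_2G=\tfrac1{12}u-G^2,\qquad D_2u=6v-4Gu,\qquad D_2v=\tfrac13u^2-6Gv.
\end{equation}
For $k\ge3$ the function $p_k:=\lambda^kG_k$ lies in $\Q[u,v]$; we put $p_2=0$. Finally, with $\epsilon=c/(2\pi ij)$, the transformation laws of $\vartheta$ and $G_2$ give
\begin{equation}\label{laws}
\gamma^*(Z,G)=
\begin{cases}
(Z+\epsilon\lambda z,\ G-\epsilon\lambda^2)&\text{for }\gamma\in\SL_2(\Z),\\
(Z-m\lambda,\ G)&\text{for }\gamma=(m,n).
\end{cases}
\end{equation}

\subsection{Two formulas}
The first formula restates differential equations that go back to Frobenius and Stickelberger \cite{fs}; compare \cite[\S5]{lr}. Define $1$-forms on $W$ by
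\begin{equation}\label{coframe}
\kappa=\frac1{\lambda^2}\frac{dq}q,\qquad \rho=\frac{d\lambda}\lambda-G\kappa,\qquad \eta=\frac{dz}\lambda+Z\kappa.
\end{equation}

\begin{lemma}\label{forms}
These are rational forms on $X$ defined over $\Q$, namely
\begin{equation}\label{algframe}
\kappa=\frac{3(2u\,dv-3v\,du)}{2\Delta},\qquad \rho=\frac{d\Delta}{12\Delta},\qquad
\eta=\frac{dx-2x\rho-(2x^2-\frac13u)\kappa}{y}.
\end{equation}
Moreover,
\begin{equation}\label{dZG}
dZ=Z\rho-(x+G)\eta+(GZ-\tfrac12y)\kappa,\qquad dG=2G\rho+(G^2+\tfrac1{12}u)\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The heat equation says that $D_2\log\vartheta=\frac12(D_1Z+Z^2)$. Applying $D_1$ once, and then again, gives
$$
D_2Z=-\tfrac12y-Z(x+G),\qquad D_2x=-D_1D_2Z-D_2G=2x^2-\tfrac13u-2Gx+Zy.
$$
A function $\varphi$ that is homogeneous of degree $k$ in $\lambda$ has differential
$$d\varphi=k\varphi\,(\rho+G\kappa)+D_1\varphi\,(\eta-Z\kappa)+D_2\varphi\,\kappa.$$
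For $\varphi=Z,G$ this is (\ref{dZG}). For $\varphi=u,v,x$ it is
$$
du=4u\rho+6v\kappa,\qquad dv=6v\rho+\tfrac13u^2\kappa,\qquad dx=2x\rho+y\eta+(2x^2-\tfrac13u)\kappa,
$$
and solving for $\kappa,\rho,\eta$ gives (\ref{algframe}).
\end{proof}

The second formula is the well known exponential form \cite[\S2]{lr} of Kronecker's Jacobi form
$$F(z,t)=\frac{\vartheta'(0)\,\vartheta(z+t)}{\vartheta(z)\,\vartheta(t)}=\sum_{n\ge0}c_n(z,\tau)\,t^{n-1}.$$
Put
\begin{equation}\label{Q}
Q(t)=\exp\Big(\sum_{k\ge2}\big(2p_k-D_1^{k-2}x\big)\frac{t^k}{k!}\Big)
=1-\frac x2t^2-\frac y6t^3+\Big(\frac u{40}-\frac{x^2}8\Big)t^4+\cdots.
\end{equation}
By (\ref{weier}), the coefficients of $Q$ lie in $\Q[x,y,u,v]$.

\begin{lemma}\label{kron}
We have $\sum_{n\ge0}\lambda^nc_nt^n=e^{Zt}Q(t)$.
\end{lemma}

\begin{proof}
By (\ref{sigma}) and Taylor's formula for $\log\vartheta$, the left side is
$$
\frac{\lambda t\,\vartheta'(0)}{\vartheta(\lambda t)}\cdot\frac{\vartheta(z+\lambda t)}{\vartheta(z)}
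=\exp\Big(Zt+\sum_{k\ge2}\big(2\lambda^kG_k+D_1^{k-1}Z\big)\frac{t^k}{k!}\Big).
$$
Now use $D_1Z=-x-G$ and $D_1G=0$.
\end{proof}

\section{The KZB Connection---Analytic Formula}\label{analytic}

Let $\p$ be the completed free Lie algebra on $\Ss,\T$ over $\Q$. Every statement about $\p$ is to be read on each of its finite dimensional quotients by the lower central series. We identify an element of $\p$ with its inner derivation, and write $\T^n\cdot\Ss=\ad_\T^n(\Ss)$. We also need the derivations
$$
H=\T\frac\partial{\partial\T}-\Ss\frac\partial{\partial\Ss},\qquad N=\T\frac\partial{\partial\Ss},\qquad
\delta_m=\sum_{k=1}^{2m}(-1)^k[\T^k\cdot\Ss,\T^{2m+1-k}\cdot\Ss]\frac\partial{\partial\Ss}.
$$
The derivations $N$ and $\T$ commute and are pronilpotent. The automorphism $\lambda^H$ sends $\T$ to $\lambda\T$ and $\Ss$ to $\lambda^{-1}\Ss$. Conjugation by it multiplies
\begin{equation}\label{weights}
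\T,\quad N,\quad \Ss\frac\partial{\partial\T},\quad \delta_m,\quad \T^n\cdot\Ss
\qquad\text{by}\qquad
\lambda,\quad\lambda^2,\quad\lambda^{-2},\quad\lambda^{2m},\quad\lambda^{n-1}.
\end{equation}
A function $g$ with values in $\Aut\p_\C$ carries the connection $d+\omega$ to $d+g*\omega$, where
$$g*\omega=g\,\omega\,g^{-1}-dg\,g^{-1}.$$

We recall the definition of $(\cP,\nabla^\an)$ from \cite[\S6, \S9]{hain}.\footnote{Our normalization is $z=2\pi i\xi$, $\T=2\pi i\,\mathbf t$, $\Ss=\mathbf a/2\pi i$ in the notation of \cite{hain}. The factor of automorphy appears with these generators in \cite[\S6.2]{hopper}. In \cite{luo} our $\Ss$ is called $\mathsf A$ in the analytic trivialization, and $\Ss$ in the algebraic ones.} Sections of $\cP$ are $\p_\C$-valued functions $s$ with $\gamma^*s=M_\gamma s$, where
$$
M_\gamma=
\begin{cases}
j^H\exp(\epsilon N+\epsilon z\T)&\text{for }\gamma\in\SL_2(\Z),\\
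\exp(-m\T)&\text{for }\gamma=(m,n).
\end{cases}
$$
The connection is $\nabla^\an=d+\omega$, where
\begin{equation}\label{kzb}
\omega=\frac{dq}q\Big(\Ss\frac\partial{\partial\T}+\sum_{m\ge1}\frac{G_{2m+2}}{(2m)!}\delta_m\Big)
+\sum_{n\ge0}\Big(c_n\,dz+nc_{n+1}\frac{dq}q\Big)\T^n\cdot\Ss.
\end{equation}
The last sum is the expansion of the usual expression $\big(tF\,dz+(\frac1t+t\frac{\partial F}{\partial t})\frac{dq}q\big)\cdot\Ss$ at $t=\T$. These data do not involve $\lambda$. We view them on $W$, which amounts to pulling $\cP$ back to $X-(O\cup C)$.

As in \cite{luo}, our starting point is that this is a well defined flat connection. Being well defined means that
\begin{equation}\label{inv}
\gamma^*\omega=M_\gamma*\omega\qquad(\gamma\in\Gamma).
\end{equation}
For its identification with the bundle of Lie algebras of unipotent fundamental groups, see \cite{hain} or \cite[Theorem 1]{hopper}.

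A flat bundle on the complement of a normal crossing divisor has, up to unique isomorphism, at most one extension on which the connection has logarithmic poles and nilpotent residues \cite[II.5]{deligne}. This is by definition its canonical extension.

\part{The KZB Connection---Algebraic Formula}

\section{The Substitution Principle}

Let $\F$ be the function field of $X$ over $\Q$, and let $\Omega=\Omega^1_{\F/\Q}$. Write $\F[Z,G]$ and $\Omega[Z,G]$ for the meromorphic functions and $1$-forms on $W$ that are polynomials in $Z$ and $G$ with coefficients in $\F$ and $\Omega$.

\begin{lemma}\label{subst}
If an element $\beta=\sum\beta_{kl}Z^kG^l$ of $\F[Z,G]$ or $\Omega[Z,G]$ is $\Gamma$-invariant, then $\beta_{kl}=0$ for $(k,l)\ne(0,0)$.
\end{lemma}

\begin{proof}
Fix $w\in W$ away from the poles of $Z$ and of the $\beta_{kl}$. Since $\beta$ and the $\beta_{kl}$ are invariant,
$$\sum\beta_{kl}(w)\,Z(\gamma w)^kG(\gamma w)^l=\beta(w)\qquad\text{for all }\gamma\in\Gamma.$$
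By (\ref{laws}), the matrices $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ give infinitely many values of $G$ on the orbit of $w$. For each of them, the translations give infinitely many values of $Z$ without changing $G$. So the points $(Z(\gamma w),G(\gamma w))$ are Zariski dense in $\C^2$, and the polynomial with coefficients $\beta_{kl}(w)$ is constant.
\end{proof}

The case $\beta=0$ shows that the coefficients $\beta_{kl}$ of any element are unique. Hence for $f\in\F$ the substitution
$$Z\mapsto f,\qquad G\mapsto0$$
is well defined on $\F[Z,G]$ and $\Omega[Z,G]$, and respects sums and products. By the lemma, \emph{it fixes every invariant element}. It does not commute with $d$, so $dZ$ and $dG$ must first be written as in (\ref{dZG}).

\section{Algebraic Connection Formulas over $X'$ and $X''$}

For $f\in\F$ put
$$h_f=\exp\big(GN+(f-Z)\T\big),\qquad g_f=h_f\,\lambda^H,\qquad \omega_f=g_f*\omega.$$

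\begin{lemma}\label{triv}
For all $\gamma\in\Gamma$ we have $(\gamma^*g_f)\,M_\gamma=g_f$. Thus $g_f$ trivializes $\cP$ away from the poles of $f$, and $\omega_f$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Let $L=\epsilon\lambda^2N+\epsilon\lambda z\T$ if $\gamma\in\SL_2(\Z)$, and $L=-m\lambda\T$ if $\gamma=(m,n)$. Then $\gamma^*h_f=h_fe^{-L}$ by (\ref{laws}), and $\gamma^*(\lambda^H)M_\gamma=e^L\lambda^H$ by (\ref{weights}). This proves the identity. By (\ref{inv}) it follows that $\gamma^*\omega_f=\big((\gamma^*g_f)M_\gamma\big)*\omega=\omega_f$.
\end{proof}

\begin{proposition}\label{formula}
Define $r_n\in\F$ by $\sum_{n\ge0}r_nt^n=e^{ft}Q(t)$. Then
\begin{equation}\label{main}
\begin{split}
\omega_f={}&-\rho H+\kappa\Big(\Ss\frac\partial{\partial\T}-\frac u{12}N+\sum_{m\ge1}\frac{p_{2m+2}}{(2m)!}\delta_m\Big)
+\Big(f\rho-df-x\eta-\frac y2\kappa\Big)\T\\
&+\sum_{n\ge0}\big(r_n(\eta-f\kappa)+nr_{n+1}\kappa\big)\,\T^n\cdot\Ss,
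\end{split}
\end{equation}
with $\kappa,\rho,\eta$ as in \textup{(\ref{algframe})} and $Q$ as in \textup{(\ref{Q})}. In particular, $\omega_f$ is a rational form on $X$ defined over $\Q$.
\end{proposition}

\begin{proof}
Put $\widetilde\omega=\lambda^H*\omega$ and $k_n=\lambda^nc_n$. By (\ref{weights}) and (\ref{coframe}), rescaling (\ref{kzb}) gives
\begin{align*}
\widetilde\omega={}&-(\rho+G\kappa)H+\kappa\Big(\Ss\frac\partial{\partial\T}+\sum_{m\ge1}\frac{p_{2m+2}}{(2m)!}\delta_m\Big)\\
&+\sum_{n\ge0}\big(k_n(\eta-Z\kappa)+nk_{n+1}\kappa\big)\,\T^n\cdot\Ss.
\end{align*}
Since $N$ and $\T$ commute,
$$\omega_f=h_f\,\widetilde\omega\,h_f^{-1}-dG\,N+(dZ-df)\,\T.$$
The matrix entries of $h_f^{\pm1}$ lie in $\F[Z,G]$, because $N$ and $\T$ are pronilpotent. The entries of $\widetilde\omega$, and the forms $dZ$ and $dG$, lie in $\Omega[Z,G]$ by Lemmas \ref{forms} and \ref{kron}. As $\omega_f$ is invariant, we may substitute $Z\mapsto f$, $G\mapsto0$ on the right without changing it. Under this substitution
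$$
h_f\mapsto1,\qquad k_n\mapsto r_n,\qquad dG\mapsto\frac u{12}\kappa,\qquad dZ\mapsto f\rho-x\eta-\frac y2\kappa,
$$
and the result is (\ref{main}).
\end{proof}

From now on $f=-2x^2/y$, which is Luo's choice. Write
$$\omega_\alg=\omega_0,\qquad\omega_\reg=\omega_f.$$
Glue the trivial bundles with fiber $\p$ over $X'$ and $X''$ by
$$g_fg_0^{-1}=\exp\Big(-\frac{2x^2}y\T\Big),$$
which is regular on $X'\cap X''$. This defines a bundle of Lie algebras $\Pbar_\DR$ on $X$ over $\Q$. The connections $d+\omega_\alg$ and $d+\omega_\reg$ glue to a rational connection $\nabla$ on it, also defined over $\Q$.

By Lemma \ref{triv}, the maps $g_0$ and $g_f$ together give a holomorphic isomorphism
\begin{equation}\label{comp}
(\cP,\nabla^\an)\xrightarrow{\ \sim\ }(\Pbar_\DR,\nabla)^\an\qquad\text{over }X-(O\cup C).
\end{equation}
In particular, $\nabla$ is flat and has no poles outside $O\cup C$.

Let $\mu\in\G_m$ act on the fibers of both trivial bundles by $\mu^H$. The functions $f,Z,G$ have weights $1,1,2$, so (\ref{weights}) gives $\mu^*g_0=\mu^Hg_0$ and $\mu^*g_f=\mu^Hg_f$. Hence the gluing and the isomorphism (\ref{comp}) are equivariant. Since $\nabla^\an$ comes from the quotient by $\G_m$, the pair $(\Pbar_\DR,\nabla)$ descends to $\Ebar_{/\Q}$.

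\section{Regular Singularities and Residues}

\begin{lemma}\label{log}
The connection $\nabla$ has logarithmic poles along $O\cup C$, with pronilpotent residues. In the trivialization over $X''$, its residue along $O$ is $\ad_{[\T,\Ss]}$.
\end{lemma}

\begin{proof}
We first work on a small polydisk $B$ around $(z,q,\lambda)=(0,0,1)$. This makes sense because $\omega$, $g_f$ and the functions (\ref{unif}) depend on $\tau$ only through $q$.

The series $q^{-1/8}\vartheta$ is holomorphic in $(z,q)$, odd in $z$, and equal to $e^{z/2}-e^{-z/2}$ at $q=0$. So it is $z\,\phi(z,q)$ with $\phi$ a unit on $B$. By the definition of $Z$ and (\ref{weier}), the differences
$$Z-\lambda z^{-1},\qquad x-\lambda^2z^{-2},\qquad y+2\lambda^3z^{-3}$$
are holomorphic on $B$. Hence so is $f-Z$. Therefore $g_f$ and $g_f^{-1}$ are holomorphic on $B$.

The map (\ref{unif}) extends holomorphically to $B$, and sends the center to a point of $O\cap C$ with $v\ne0$. Local coordinates on $X$ at this point are
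$$
x/y=-z/(2\lambda)+O(z^2),\qquad \Delta=\lambda^{12}q+O(q^2),\qquad u=\lambda^4/12+O(q).
$$
After shrinking, $B$ is thus an open subset of $(X'')^\an$ in which $O=\{z=0\}$ and $C=\{q=0\}$.

Next, omitting $q$ from the notation,
$$tF(z,t)=\Big(1+\frac tz\Big)\frac{\phi(0)\,\phi(z+t)}{\phi(z)\,\phi(t)},$$
and the last fraction equals $1$ at $z=0$. So $c_1-1/z$ and all $c_n$ with $n\neq1$ are holomorphic on $B$. Formula (\ref{kzb}) now reads
$$\omega=\frac{dz}z\,[\T,\Ss]+\frac{dq}q\Big(\Ss\frac\partial{\partial\T}+R_1\Big)+R_2\,dz,$$
where $R_1,R_2$ are holomorphic on $B$ and raise the degree in $\p$. This form is logarithmic. Its residues are pronilpotent, since $\Ss\,\partial/\partial\T$ is nilpotent in each degree. As $g_f^{\pm1}$ are holomorphic, the same holds for $\omega_\reg=g_f*\omega$. At $z=0$ the odd function $f-Z$ vanishes, so there $g_f=e^{GN}\lambda^H$, which fixes $[\T,\Ss]$. This proves the lemma over $B$.

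To pass to all of $X$, recall that a form $\beta$ is logarithmic along a normal crossing divisor with reduced local equation $s$ if and only if $s\beta$ and $s\,d\beta$ are regular \cite[II.3]{deligne}. For a rational form on a smooth variety, with no poles off the divisor, this can be tested at the generic points of the divisor. The divisors $O$ and $C$ are irreducible and both meet $B$, so $O\cap B$ and $C\cap B$ are Zariski dense in them. Hence $\nabla$ is logarithmic everywhere, including at the nodes. The assertions about its residues extend from $B$ by the same density.
\end{proof}

By Lemma \ref{log}, the isomorphism (\ref{comp}) exhibits $(\Pbar_\DR,\nabla)^\an$ as the canonical extension of $(\cP,\nabla^\an)$. The resulting isomorphism with $\Pbar$ is $\G_m$-equivariant by continuity. We have proved the following.

\begin{theorem}[\bf The $\Q$-de Rham structure over $\Ebar$]
The bundle $\Pbar_\DR$ and its flat connection $\nabla$ are defined over $\Q$, and there is an isomorphism over $\Ebar^\an$
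$$\big((\Pbar_\DR,\nabla)\otimes_\Q\C\big)^\an\cong(\Pbar,\nabla^\an).$$
The connection form is \textup{(\ref{main})}, with $f=0$ over $X'$ and $f=-2x^2/y$ over $X''$, and the transition function is $\exp(-\frac{2x^2}y\T)$. The singularities along the identity section and the nodal cubic are logarithmic, with pronilpotent residues.
\end{theorem}

\begin{corollary}[\bf The $\K$-de Rham structure over a single curve]
Let $E$ be the elliptic curve $y^2=4x^3-ux-v$ over a field $\K$ of characteristic zero. The forms
$$-\Big(df+\frac{x\,dx}y\Big)\T+\frac{dx}y\,e^{f\T}Q(\T)\cdot\Ss,$$
with $f=0$ away from the identity and $f=-2x^2/y$ away from $\{y=0\}$, glue to a connection over $E_{/\K}$. Its only pole is a logarithmic one at the identity, with residue $\ad_{[\T,\Ss]}$. Under every embedding $\K\hookrightarrow\C$, it becomes the restriction of $(\Pbar,\nabla^\an)$ to $E(\C)$.
\end{corollary}

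\begin{proof}
Pull back along $E\to X$. Relative to $\K$ we have $du=dv=0$, so $\rho=\kappa=0$ and $\eta=dx/y$.
\end{proof}

\begin{remark}
Inserting (\ref{algframe}) into (\ref{main}) gives the forms $\omega_\alg$ and $\omega_\reg$ of \cite{luo}, up to one misprint. In the expanded formulas of the preprint version, the terms with the factor $(n-1)\kappa$ are attached to $\T^n\cdot\Ss$. They belong with $\T^{n-1}\cdot\Ss$, as both $\G_m$-invariance and the unexpanded formula for $\omega_\alg$ given there show.
\end{remark}

\end{document}
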